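\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\Ph}{\operatorname{Ph}}
\newcommand{\htop}{h_{top}}

\title{Hom-Shifts, Reflections, Equilibrium States and Entropy Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 2$, let $\HH$ be a finite connected graph, possibly with self-loops, and let $X_\HH$ be the shift space of graph homomorphisms from $\Z^d$ to $\HH$. We prove that $X_\HH$ is entropy minimal. Chandgotia proved this for four-cycle free graphs and conjectured it for all $\HH$ when $d=2$. Our result is quantitative: forbidding a pattern on a cube of side $n$ lowers the entropy by at least $e^{-Cn^d}$, and the exponent $n^d$ is optimal. We also prove that every equilibrium state of a symmetric and isotropic nearest neighbour interaction on $X_\HH$ is fully supported, and that almost every configuration can be made to show any given pattern of the right parity by changing finitely many sites. The proofs use no height functions. They rest on reflecting measures in coordinate and diagonal hyperplanes, which can be done without loss of entropy.
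\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\geq 2$ and $\HH$ is a finite connected undirected graph with at least one edge. Self-loops are allowed and multiple edges are not. We study the hom-shift $X_\HH$, whose elements are the graph homomorphisms from the standard Cayley graph of $\Z^d$ to $\HH$. Proper colourings and the hard square shift are examples. The definitions are collected in Section \ref{sec:hom}.

A shift space is entropy minimal if each of its proper subshifts has strictly smaller topological entropy. Irreducible shifts of finite type over $\Z$ have this property \cite{LM}. In higher dimensions it follows from strong irreducibility \cite{MS} or from uniform filling \cite{Sch}, but not from block gluing \cite{BPS}. Many hom-shifts satisfy none of these mixing conditions. For instance, the space of proper $q$-colourings is strongly irreducible when $q\geq d+2$, but contains frozen configurations when $q\leq d+1$ \cite{ABCMS}.

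Building on work with Meyerovitch about cycles \cite{CM16}, Chandgotia \cite{Cha} proved that $X_\HH$ is entropy minimal if $\HH$ has no self-loops and no four-cycles, or if $\HH$ folds to an edge or to a looped vertex. He asked which connected graphs give entropy minimal shifts \cite[Question 3]{Cha}, and conjectured that for $d=2$ all of them do. Since then, Peled and Spinka \cite{PS} have described the measures of maximal entropy of $q$-colourings when $d$ is large in terms of $q$, and Chandgotia and Meyerovitch \cite[Section 9]{CM21} have shown for every $\HH$ that patterns with a checkerboard boundary carry the full entropy. The latter result does not exclude a proper subshift which also has full entropy. To our knowledge the conjecture has remained open.

Our first main result, Theorem \ref{thm:minimal}, says that $X_\HH$ is entropy minimal for every connected $\HH$ and in every dimension. This proves the conjecture and answers the question. The theorem also bounds from below the entropy lost by forbidding one pattern, and Proposition \ref{prop:sharp} shows that the bound has the right form. Pavlov \cite{Pav} obtained finer estimates of this kind under the assumption of strong irreducibility. One consequence of Theorem \ref{thm:minimal} is a Garden of Eden theorem for all these hom-shifts (Corollary \ref{cor:goe}).

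Our other two main results allow weights on the vertices and edges of $\HH$, and are stated in Section \ref{sec:thermo}. By Theorem \ref{thm:support}, a shift-invariant measure either gives a definite mass to every pattern on a given cube or falls short of the pressure by a definite amount. Hence all equilibrium states are fully supported. By Theorem \ref{thm:patch}, almost every configuration of an equilibrium state has a homoclinic class which is dense, up to the obvious parity obstruction when $\HH$ is bipartite. The second theme of \cite{Cha}, the pivot property, fails for general graphs and is not treated here.

The argument in \cite{Cha} lifts configurations to the universal cover of $\HH$ and studies the slope of the resulting height function. Lifts need not exist when there are four-cycles, so we work with the symmetries of $\Z^d$ instead. Let $\mu$ be a measure of maximal entropy. Restrict it to a slab, and fill the space with alternately reflected samples of the slab, each drawn conditionally on the wall it shares with the previous one. The new measure still has maximal entropy, agrees with $\mu$ on the slab, and shows mirror-symmetric patterns with positive probability (Section \ref{sec:reflect}). After a bounded number of such steps we reach a measure $\nu$ of maximal entropy which agrees with $\mu$ on a simplex $A$, and which gives positive mass to a highly symmetric pattern on a cube containing $A$. The boundary of such a pattern can be filled in so as to show whatever we like on $A$ (Section \ref{sec:fold}). Maximality of entropy forces $\nu$ to charge this filling too. So $\nu$, and therefore $\mu$, charges every pattern on $A$. The symmetry of $\mu$ itself is never needed.

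Several ingredients have precedents. The use of reflections together with the Cauchy--Schwarz inequality is the method of reflection positivity \cite{FILS}. Biskup and Koteck\'y \cite{BK} used it to obtain information about all shift-ergodic Gibbs states of certain models. It was applied to hom-shifts in \cite[Section 9]{CM21}, which is the work closest to ours in method. The contraction in Lemma \ref{lem:tau} and the outward extension in Lemma \ref{lem:fill} are essentially taken from there. Reflection symmetry also underlies the entropy bounds of Friedland \cite{Fri} and Bui \cite{Bui}. Gluing conditionally independent copies to get a distribution of large entropy is a familiar device in extremal graph theory \cite{KR}, and sequences of folds in a reflection group were used there by Conlon and Lee \cite{CL}. Lemma \ref{lem:exchange} is a quantitative form of the Lanford--Ruelle argument \cite{LR}. What is new is the reflection of an arbitrary measure with no loss of free energy and with its marginal on a window unchanged, combined with the inward filling that diagonal reflections make possible.

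\section{Hom-Shifts and Entropy Minimality}\label{sec:hom}

We write $\HH$ also for the vertex set of the graph, and put $r:=|\HH|$. Sites $i,j\in\Z^d$ are adjacent, written $i\sim j$, if $\|i-j\|_1=1$. The standard generators are $e_1,\ldots,e_d$, and $B_n:=\{-n,\ldots,n\}^d$. A site $i$ is \emph{even} or \emph{odd} according to the parity of $\|i\|_1$. The \emph{hom-shift} of $\HH$ is
$$X=X_\HH:=\{x\in\HH^{\Z^d} : x_i\sim_\HH x_j\text{ whenever }i\sim j\},$$
with the shift action $(\sigma^i x)_j=x_{i+j}$. If $x\in X$ and $f:\Z^d\to\Z^d$ is a graph homomorphism, then $x\circ f\in X$.

A \emph{subshift} of $X$ is a closed shift-invariant subset $Y$. For finite $\Lambda\subset\Z^d$ let $\LL_\Lambda(Y):=\{x|_\Lambda:x\in Y\}$. The cylinder set of a pattern $a$ is $[a]$, and $[x]_\Lambda$ means $[x|_\Lambda]$. For $a\in\LL_{B_n}(X)$ we say that $x$ \emph{shows $a$ at $c$} if $\sigma^cx\in[a]$, and we let $X_a$ be the subshift of configurations which show $a$ nowhere. The topological entropy is
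$$\htop(Y):=\lim_{n\to\infty}\frac{\log|\LL_{B_n}(Y)|}{|B_n|},$$
with $\htop(\emptyset)=-\infty$. The space $X$ is \emph{entropy minimal} if $\htop(Y)<\htop(X)$ for all subshifts $Y\subsetneq X$. Every such $Y$ lies in some $X_a$.

\begin{thm}\label{thm:minimal}
For every $d\geq2$ and every finite connected graph $\HH$, the hom-shift $X=X_\HH$ is entropy minimal. Moreover there is $C=C(d,\HH)$ such that for all $n\geq1$ and $a\in\LL_{B_n}(X)$,
$$\htop(X)-\htop(X_a)\geq e^{-Cn^d}.$$
\end{thm}

Apart from the value of $C$, this bound cannot be improved.

\begin{prop}\label{prop:sharp}
Suppose that $\HH$ is not a single edge or a single looped vertex. There is $c>0$ such that for all large $n$ and every measure of maximal entropy $\mu$ on $X$, some $a\in\LL_{B_n}(X)$ satisfies
$$\mu([a])\leq e^{-cn^d}\quad\text{and}\quad\htop(X)-\htop(X_a)\leq e^{-cn^d}.$$
\end{prop}

Two configurations are \emph{homoclinic} if they differ at finitely many sites. A \emph{sliding block code} is a continuous map which commutes with the shifts. It is \emph{pre-injective} if it does not identify any two distinct homoclinic configurations.

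\begin{corollary}\label{cor:goe}
A sliding block code $\phi:X_\HH\to X_\HH$ is surjective if and only if it is pre-injective.
\end{corollary}

For strongly irreducible shifts of finite type this is due to Fiorenzi \cite{Fio}. The three statements above are proved in Section \ref{sec:proofs}.

Bipartite graphs require some bookkeeping. Call two vertices of $\HH$ \emph{in phase} if they are joined by a walk of even length. If $\HH$ is bipartite this means that they lie in the same partite class. Otherwise all vertices are in phase. Vertices in phase are joined by a walk of length exactly $2r$: a shortest even walk lifts to a shortest path in the bipartite double cover of $\HH$, which has $2r$ vertices, and it can be lengthened by going back and forth along an edge. For $x,y\in X$, whether $x_i$ and $y_i$ are in phase does not depend on $i$. For $a\in\LL_{B_n}(X)$ put
$$\Ph(a):=\{x\in X: x_0\text{ and }a_0\text{ are in phase}\}.$$
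Either $\Ph(a)=X$, or $\sigma^{e_1}$ exchanges $\Ph(a)$ with its complement. Thus every shift-invariant probability measure gives $\Ph(a)$ mass at least $1/2$.

\section{Thermodynamic Formalism}\label{sec:thermo}

All measures are Borel probability measures on $X$. We write $\sigma^i\mu$ for the image of $\mu$ under $\sigma^i$, and $H_\mu(\cdot)$ and $H_\mu(\cdot\mid\cdot)$ for Shannon entropy and conditional entropy.

An \emph{interaction} is a real function $J(u,v)=J(v,u)$ on the edges of $\HH$, and $\|J\|$ is its largest absolute value. Vertex weights $\lambda$ are covered by adding $(\lambda(u)+\lambda(v))/2d$ to $J(u,v)$. For finite $\Lambda$ let $U_\Lambda(x)$ be the sum of $J(x_i,x_j)$ over the edges $\{i,j\}\subset\Lambda$, and let
$$Z_\Lambda:=\sum_{a\in\LL_\Lambda(X)}e^{U_\Lambda(a)},\qquad \Psi_\Lambda(\mu):=H_\mu(x|_\Lambda)+\int U_\Lambda\,d\mu .$$
Limits in $\Lambda$ are taken along cubes whose side tends to infinity. The \emph{pressure} is $P:=\lim|\Lambda|^{-1}\log Z_\Lambda$. The \emph{free energy} of a shift-invariant measure is
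$$\psi(\mu):=\lim\frac{\Psi_\Lambda(\mu)}{|\Lambda|}=h_\mu+\sum_{k=1}^d\int J(x_0,x_{e_k})\,d\mu,$$
where $h_\mu$ is the measure theoretic entropy. We use the variational principle \cite{Rue} in two forms. First, $P$ is the maximum of $\psi$ over the shift-invariant measures; the maximisers are the \emph{equilibrium states}. Second, for a non-empty subshift $Y$, $\htop(Y)$ is the maximum of $h_\mu$ over the shift-invariant measures carried by $Y$. When $J=0$ we have $P=\htop(X)$, and the equilibrium states are the measures of maximal entropy.

\begin{thm}\label{thm:support}
For every interaction $J$ there is $C=C(d,\HH,J)$ such that for all shift-invariant measures $\mu$, all $n\geq1$ and all $a\in\LL_{B_n}(X)$,
$$\max\{\mu([a]),\,P-\psi(\mu)\}\geq e^{-Cn^d}.$$
In particular every equilibrium state is fully supported.
\end{thm}

Say that $a$ \emph{can be patched into $x$ within $B_L$} if some $x'\in[a]$ agrees with $x$ outside $B_L$. This is possible only when $x\in\Ph(a)$.

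\begin{thm}\label{thm:patch}
For every interaction $J$ there is $C=C(d,\HH,J)$ such that for all shift-invariant measures $\mu$, all $n,L\geq1$ and all $a\in\LL_{B_n}(X)$,
$$\mu\big(\{x\in\Ph(a): a\text{ cannot be patched into $x$ within }B_L\}\big)\leq e^{Cn^d}\Big(P-\psi(\mu)+\frac1L\Big).$$
In particular, if $\mu$ is an equilibrium state, then for $\mu$-almost every $x$ the homoclinic class of $x$ is dense in $\{y\in X: y_0\text{ and }x_0\text{ are in phase}\}$.
\end{thm}

For four-cycle free graphs, \cite{Cha} shows that an ergodic measure is fully supported as soon as it has positive entropy and its support is a union of homoclinic classes. This criterion is false in general. Let $\HH$ have vertices $(\Z/3\Z)\times\{0,1\}$, two of them being adjacent when their first entries differ. Give site $i$ the first entry $t+i_1+\cdots+i_d$, with $t$ uniform in $\Z/3\Z$, and choose the second entries by independent fair coins. The resulting measure is ergodic, has entropy $\log2$ and is not fully supported. Yet its support is a union of homoclinic classes, because the first entries cannot be altered on a finite set: at an altered site $i$ with $i_1-i_2$ maximal, the unaltered sites $i+e_1$ and $i-e_2$ force the old value. Our proofs must therefore use that the free energy is close to maximal.

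The measures we construct will only be periodic. For Theorem \ref{thm:patch} we also need them to be random. A \emph{random measure} $\bmu$ is a random variable with values in the space of measures on $X$, equipped with the weak-$*$ Borel structure. We write $\Prob$ and $\E$ for probability and expectation over $\bmu$. It is \emph{$M$-periodic} if $\sigma^i\bmu$ has the same law as $\bmu$ for all $i\in M\Z^d$. A shift-invariant measure is a constant $1$-periodic random measure, and only constant random measures are needed for Theorems \ref{thm:minimal} and \ref{thm:support}.

Given a translation-invariant total order $<$ on $\Z^d$, define
$$\psi^<_\mu(i):=H_\mu\big(x_i\mid x_j,\ j<i\big)+\sum_{j\sim i,\ j<i}\int J(x_i,x_j)\,d\mu .$$
The following formula is standard for invariant measures. By the mean of a periodic function on $\Z^d$ we mean its average over a period.

\begin{lemma}\label{lem:order}
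If $\bmu$ is $M$-periodic, then the limit $\psi(\bmu):=\lim|\Lambda|^{-1}\E\Psi_\Lambda(\bmu)$ exists. For every translation-invariant total order $<$, it equals the mean of the $M\Z^d$-periodic function $i\mapsto\E\psi^<_{\bmu}(i)$.
\end{lemma}

\begin{proof}
By the chain rule, $H_\mu(x|_\Lambda)=\sum_{i\in\Lambda}H_\mu(x_i\mid x_j,\ j<i,\ j\in\Lambda)$. The term indexed by $i$ lies between $H_\mu(x_i\mid x_j,\ j<i)$ and $\log r$. If $i+B_m\subset\Lambda$, it is at most $H_\mu(x_i\mid x_j,\ j<i,\ j\in i+B_m)$, which decreases to $H_\mu(x_i\mid x_j,\ j<i)$ as $m\to\infty$. For $\bmu$ the expectations converge too, and they do so uniformly in $i$, since they depend only on $i$ modulo $M\Z^d$. Finally, the energy terms in $\sum_{i\in\Lambda}\psi^<_\mu(i)$ count each edge of $\Lambda$ once, together with $o(|\Lambda|)$ other edges. Divide by $|\Lambda|$, let $\Lambda$ grow, and then let $m\to\infty$.
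\end{proof}

We next show that if the free energy is nearly maximal, then patterns with the same boundary have comparable probabilities. Fix $R\geq1$ and put
\begin{equation}\label{eq:kappa}
\kappa:=\tfrac12\exp\big(-2d\|J\|\,|B_R|\big).
\end{equation}
Call $b,w\in\LL_{B_R}(X)$ \emph{exchangeable} if they agree on $B_R\setminus B_{R-1}$. Replacing an occurrence of one by the other in a configuration of $X$ then gives a configuration of $X$. The \emph{imbalance} of a measure $\nu$ is
$$I(\nu):=\max\Big(\{0\}\cup\Big\{\frac\kappa2\,\nu([b])-\nu([w]): b,w\text{ exchangeable}\Big\}\Big).$$

\begin{lemma}\label{lem:exchange}
If $\bnu$ is $M$-periodic and $M\geq2R+1$, then $\E I(\bnu)\leq M^d\,(P-\psi(\bnu))$. In particular $\psi(\bnu)\leq P$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a cube and let $T:=\{c\in M\Z^d:c+B_R\subset\Lambda\}$. The cubes $c+B_R$, $c\in T$, are disjoint. We claim that every measure $\nu$ satisfies
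\begin{equation}\label{eq:finite}
\sum_{c\in T}I(\sigma^c\nu)\leq\log Z_\Lambda-\Psi_\Lambda(\nu).
\end{equation}
The lemma follows by taking expectations and letting $\Lambda$ grow, since $|T|/|\Lambda|\to M^{-d}$.

Discard the $c\in T$ with $I(\sigma^c\nu)=0$. For each remaining $c$ choose a pair $(b_c,w_c)$ which attains $I(\sigma^c\nu)$. Necessarily $b_c\neq w_c$. Define
$$V(x):=\sum_c\Big(\frac\kappa2\,\mathbf 1\{x\text{ shows $b_c$ at }c\}-\mathbf 1\{x\text{ shows $w_c$ at }c\}\Big),$$
so that the left side of \eqref{eq:finite} is $\int V\,d\nu$.

Declare two elements of $\LL_\Lambda(X)$ equivalent if one is obtained from the other by exchanging $b_c$ and $w_c$ at some of the points $c$. Give the elements of an equivalence class probabilities proportional to $e^{U_\Lambda}$. Then the choices at the points $c$ where $b_c$ or $w_c$ is shown are independent, and $w_c$ is chosen with probability
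$$\kappa_c=\frac{e^{U_{B_R}(w_c)}}{e^{U_{B_R}(b_c)}+e^{U_{B_R}(w_c)}}\geq\kappa,$$
because $B_R$ has at most $d|B_R|$ edges. Each such $c$ contributes to the average of $e^V$ the factor
$$(1-\kappa_c)e^{\kappa/2}+\kappa_ce^{-1}\leq e^{\kappa/2}\big(1-\kappa_c(1-e^{-1})\big)\leq\exp\big(\kappa/2-\kappa_c(1-e^{-1})\big)\leq1 .$$
Summing over the classes gives $\sum_{a\in\LL_\Lambda(X)}e^{U_\Lambda(a)+V(a)}\leq Z_\Lambda$. By Jensen's inequality the logarithm of this sum is at least $H_\nu(x|_\Lambda)+\int(U_\Lambda+V)\,d\nu$. This proves \eqref{eq:finite}.
\end{proof}

\section{Folding and Patching}\label{sec:fold}

In this section we fold the lattice $\Z^d$, rather than the graph $\HH$. A \emph{root} is a linear form $\ell:\Z^d\to\Z$ given by $\ell(i)=\pm i_k$, or by $\ell(i)=i_k-i_l$ with $k\neq l$. To it we attach the vector $\alpha=\pm2e_k$ or $\alpha=e_k-e_l$ respectively, so that $\ell(\alpha)=2$. For $c\in\Z$ the \emph{reflection}
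$$\theta_{\ell,c}(i):=i-(\ell(i)-c)\alpha$$
is an automorphism of the graph $\Z^d$. It fixes the hyperplane $\{\ell=c\}$ pointwise and exchanges its two sides. The \emph{fold} $f_{\ell,c}$ is the identity on $\{\ell\geq c\}$ and equals $\theta_{\ell,c}$ on $\{\ell\leq c\}$. A root changes by at most $1$ along an edge, so every edge lies in one of these two half-spaces. Hence folds are graph homomorphisms.

Let $s(i)=(s_1(i),\ldots,s_d(i))$ be the non-increasing rearrangement of $(|i_1|,\ldots,|i_d|)$. The fold with $\ell(i)=i_k$, $c=0$ replaces $i_k$ by $|i_k|$. The fold with $\ell(i)=i_k-i_{k+1}$, $c=0$ puts $i_k$ and $i_{k+1}$ in non-increasing order, and a fixed sequence of $\binom d2$ such folds sorts every vector (bubble sort). So $s$ is a composition of folds, and hence a graph homomorphism.

Fix an integer $N\geq r$ and set
\begin{equation}\label{eq:parameters}
m:=\lceil\log_2(3d+2)\rceil,\qquad K:=d(m+1)+\binom d2,\qquad R:=2^mN .
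\end{equation}
Note that $m$ and $K$ depend only on $d$, and that $R\geq3dN+2r$. For $t\in\Z$ let $\rho(t)$ be the distance from $t$ to $2N\Z$, and define
$$g(i):=s\big(\rho(i_1),\ldots,\rho(i_d)\big),\qquad A:=\{i\in\Z^d:N\geq i_1\geq\cdots\geq i_d\geq0\}.$$
The map $g$ is a graph homomorphism from $\Z^d$ onto $A$. It fixes $A$ pointwise, preserves the parity of sites, and satisfies $g\circ s=g$.

\begin{lemma}\label{lem:folds}
There are folds $f_t=f_{\ell_t,c_t}$, $1\leq t\leq K$, such that the sets $\Lambda_0:=B_R$ and $\Lambda_t:=f_t(\Lambda_{t-1})$ satisfy
$$A\cup\Lambda_t\subset\{c_t\leq\ell_t\leq c_t+2R\}\qquad(1\leq t\leq K),$$
and such that $f_K\circ\cdots\circ f_1=g$ on $B_R$. In particular $\Lambda_K=A$.
\end{lemma}

\begin{proof}
For each coordinate $k$ in turn, fold onto $\{i_k\geq0\}$, and then onto $\{i_k\leq2^{m-1}N\}$, $\{i_k\leq2^{m-2}N\}$, \ldots, $\{i_k\leq N\}$ in this order. These $m+1$ folds carry the range $[-R,R]$ of $i_k$ successively onto $[0,2^mN],[0,2^{m-1}N],\ldots,[0,N]$, and they preserve $\rho(i_k)$. So together they replace $i_k$ by $\rho(i_k)$. Finish with the $\binom d2$ sorting folds. All the sets $\Lambda_t$ lie in $B_R$, every half-space $\{\ell_t\geq c_t\}$ contains $A$ and $\Lambda_t$, and $\ell_t-c_t\leq2R$ on $B_R$.
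\end{proof}

To deform patterns we use a contraction of the lattice, as in \cite[Section 9]{CM21}. Put $\tau(0):=e_1$. For $i\neq0$ put $\tau(i):=i-\operatorname{sgn}(i_k)e_k$, where $k$ is the least index with $i_k\neq0$.

\begin{lemma}\label{lem:tau}
For all $t\geq0$ the map $\tau^t$ is a graph homomorphism, and $\tau^{t+1}(i)\sim\tau^t(i)$ for all $i$. If $t\geq\|i\|_1$, then $\tau^t(i)$ is $0$ when $t+\|i\|_1$ is even and $e_1$ when it is odd.
\end{lemma}

\begin{proof}
Clearly $\tau(i)\sim i$, and the orbit of $i$ reaches $0$ after $\|i\|_1$ steps and then alternates between $e_1$ and $0$. It remains to see that $\tau$ preserves edges. Let $i\sim j$ differ in the coordinate $l$, with $|j_l|=|i_l|+1$. If $i_1=\cdots=i_l=0$, then $\tau(j)=i\sim\tau(i)$. Otherwise $i$ and $j$ have their first non-zero coordinate in the same position and with the same sign, so $\tau(j)-\tau(i)=j-i$.
\end{proof}

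The next lemma says that the folded configuration $z\circ g$ can absorb any pattern.

\begin{lemma}[Patching]\label{lem:fill}
Let $y,z\in X$ with $y_0$ and $z_0$ in phase. There is $w\in X$ which equals $y$ on $B_N$ and equals $z\circ g$ outside $B_{R-1}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: from $z\circ g$ inwards to a checkerboard.} For $i\in B_R$ put
$$\phi^{out}(i):=\tau^{R-s_1(i)}\big(g(R,s_2(i),\ldots,s_d(i))\big).$$
Along an edge exactly one of $s_1,\ldots,s_d$ changes, and it changes by $1$. If it is $s_1$, only the exponent of $\tau$ changes. Otherwise the exponent stays fixed and the argument moves along an edge. In both cases Lemma \ref{lem:tau} shows that $\phi^{out}$ moves along an edge. So $\phi^{out}:B_R\to\Z^d$ is a graph homomorphism.

On $B_R\setminus B_{R-1}$ we have $s_1=R$, so $\phi^{out}=g\circ s=g$ there. On $B_{R-dN}$ the exponent is at least $dN$, while $\|g\|_1\leq dN$. The sum of the exponent and the norm of the argument is congruent modulo $2$ to
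$$(R-s_1(i))+R+s_2(i)+\cdots+s_d(i)\equiv\|i\|_1 .$$
Hence $\phi^{out}(i)=0$ for all even $i\in B_{R-dN}$.

\textbf{Step 2: from $y$ outwards to a checkerboard.} Let $\pi(i)$ be the point of $B_N$ nearest to $i$, and put
$$\phi^{in}(i):=\tau^{\|i-\pi(i)\|_1}(\pi(i)).$$
Along an edge, either $\pi(i)$ moves along an edge and the exponent stays fixed, or $\pi(i)$ stays fixed and the exponent changes by $1$. So $\phi^{in}$ is a graph homomorphism, and it is the identity on $B_N$. We have $\|i-\pi(i)\|_1+\|\pi(i)\|_1=\|i\|_1$ and $\|\pi(i)\|_1\leq dN$. Hence $\phi^{in}(i)=0$ whenever $\|i\|_1=2dN$.

\textbf{Step 3: joining the two.} Choose a walk $y_0=v_0,v_1,\ldots,v_{2r}=z_0$ in $\HH$. For $i\in B_R$ define
$$w_i:=\begin{cases}
y_{\phi^{in}(i)}&\text{if }\|i\|_1\leq2dN,\\
v_{\|i\|_1-2dN}&\text{if }2dN\leq\|i\|_1\leq2dN+2r,\\
z_{\phi^{out}(i)}&\text{if }\|i\|_1\geq2dN+2r.
\end{cases}$$
The first two formulas agree where both apply, by Step 2. The last two agree by Step 1, because $2dN+2r$ is even and at most $R-dN$. Each edge of $B_R$ lies in one of the three regions, so $w$ is a graph homomorphism on $B_R$. It equals $y$ on $B_N$ and $z\circ g$ on $B_R\setminus B_{R-1}$. Extend it by $z\circ g$ outside $B_R$.
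\end{proof}

The diagonal folds cannot be dispensed with. Take $d=3$ and let $\HH$ be the graph of the cube $\{0,1\}^3$. The configuration $x_i=i\bmod2$ is invariant under all the coordinate reflections, but it cannot be altered on a finite set. Indeed, at an altered site $i$ with $i_1+i_2+i_3$ maximal, the three values $x_{i+e_k}$ are unaltered, and $x_i$ is their only common neighbour.

\section{Reflections of Measures}\label{sec:reflect}

Fix a fold $f=f_{\ell,c}$ and an integer $M\geq1$. For $t\in\Z$ define the \emph{walls} and the \emph{slabs}
$$W_t:=\{\ell=c+tM\},\qquad S_t:=\{c+tM\leq\ell\leq c+(t+1)M\}.$$

\begin{prop}[Reflection]\label{prop:reflect}
There is a Borel map $\mu\mapsto\mu^f$ from measures on $X$ to measures on $X$, depending on $f$ and $M$, with the following properties.
\begin{enumerate}
\item The measures $\mu^f$ and $\mu$ have the same marginal on $S_0$.
\item If $z\in X$ and $\Lambda$ is a finite set with $f(\Lambda)\subset S_0$, then $\mu^f([z\circ f]_\Lambda)\geq\mu([z]_{f(\Lambda)})^2$.
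\item If $\bmu$ is $M$-periodic, then $\bmu^f$ is $2M$-periodic and $\psi(\bmu^f)\geq\psi(\bmu)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Construction.} Define $\Phi:\Z^d\to S_0$ on the slab $S_t$ by
$$\Phi(i):=\begin{cases}i-\frac t2M\alpha&\text{if $t$ is even,}\\[2pt] \theta_{\ell,c}\big(i-\frac{t+1}2M\alpha\big)&\text{if $t$ is odd.}\end{cases}$$
The formulas agree on the walls. The map $\Phi$ sends each $S_t$ isomorphically onto $S_0$. It sends $W_t$ onto $W_0$ for even $t$ and onto $W_1$ for odd $t$. Moreover $\Phi(i+M\alpha)=\Phi(i)$, and $\Phi(i+\gamma)=\Phi(i)+\gamma$ for $\gamma\in\ker\ell$.

Let $\mu_0$ be the marginal of $\mu$ on $S_0$. Consider the Markov chain $(\xi^t)_{t\in\Z}$ with values in $\HH^{S_0}$ in which each $\xi^t$ has law $\mu_0$, and in which $\xi^t$, given $(\xi^u)_{u<t}$, is drawn from $\mu_0$ conditioned to agree with $\xi^{t-1}$ on $\Phi(W_t)$. Both transition kernels preserve $\mu_0$, so the chain exists by Kolmogorov's extension theorem. Put
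$$x_i:=\xi^t_{\Phi(i)}\qquad(i\in S_t).$$
This is almost surely consistent on the walls. Every edge lies in a slab, so $x\in X$. Let $\nu=\mu^f$ be the law of $x$. Property (1) holds because $x|_{S_0}=\xi^0$.

The $\nu$-measure of a cylinder is the $\mu$-integral of an expression made of finitely many indicators of cylinders and conditional expectations given $x|_{W_0}$ or $x|_{W_1}$. By martingale convergence in $L^2(\mu)$, it is the limit as $p\to\infty$ of the same integral with the walls replaced by their intersections with $B_p$. So $\nu$ depends on $\mu$ in a Borel way.

\textbf{Proof of (2).} Let $E$ be the event that a configuration on $S_0$ agrees with $z$ on $f(\Lambda)$. We have $\Lambda\subset S_{-1}\cup S_0$, and $\Phi=f$ on these two slabs. So if $\xi^{-1}$ and $\xi^0$ both lie in $E$, then $x\in[z\circ f]_\Lambda$. The variables $\xi^{-1}$ and $\xi^0$ are independent and identically distributed given their common restriction to $W_0$. By the Cauchy--Schwarz inequality,
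$$\nu([z\circ f]_\Lambda)\geq\int\mu_0\big(E\,\big|\,\xi|_{W_0}\big)^2\,d\mu_0(\xi)\geq\mu_0(E)^2 .$$

\textbf{Periodicity.} The law of the chain is invariant under $t\mapsto t+2$, so $\sigma^{M\alpha}\mu^f=\mu^f$. Also $\sigma^\gamma(\mu^f)=(\sigma^\gamma\mu)^f$ for $\gamma\in\ker\ell$. Let $\bmu$ be $M$-periodic and put $\Gamma:=M\Z^d\cap\ker\ell$. Then the law of $\bnu:=\bmu^f$ is invariant under the shifts by $\Gamma+\Z M\alpha$. This group contains $2M\Z^d$, because
$$2Mv=M(2v-\ell(v)\alpha)+\ell(v)M\alpha\qquad(v\in\Z^d).$$

\textbf{Free energy.} Fix a translation-invariant total order on $\ker\ell$, and use it to order each level set of $\ell$. Extend this to two translation-invariant total orders on $\Z^d$: in $<_+$ the sites with smaller $\ell$ come first, and in $<_-$ the sites with larger $\ell$ come first. Write $\psi^\pm$ for $\psi^{<_\pm}$. On each level set of $\ell$ the map $\Phi$ is a translation. Therefore $\Phi|_{S_t}$ carries $<_+$ to $<_+$ if $t$ is even, and to $<_-$ if $t$ is odd. Below, $\pm$ stands for the sign of $(-1)^t$.

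Let $i\in S_t\setminus W_t$. The sites $j<_+i$ consist of the half-space $\{\ell\leq c+tM\}$ and a part of $S_t$. Under $\nu$, the restriction $x|_{S_t}$ is conditionally independent of the restriction to this half-space, given $x|_{W_t}$. Hence
\begin{align*}
H_\nu(x_i\mid x_j,\ j<_+i)&=H_\nu(x_i\mid x_j,\ j<_+i,\ j\in S_t)\\
&=H_\mu(x_{\Phi(i)}\mid x_j,\ j<_\pm\Phi(i),\ j\in S_0)\\
&\geq H_\mu(x_{\Phi(i)}\mid x_j,\ j<_\pm\Phi(i)).
\end{align*}
The neighbours $j<_+i$ of $i$ all lie in $S_t$, and $\Phi$ maps them bijectively onto the neighbours $j<_\pm\Phi(i)$ of $\Phi(i)$. So the energy terms at $i$ and $\Phi(i)$ are equal, and
\begin{equation}\label{eq:sitewise}
\psi^+_\nu(i)\geq\psi^\pm_\mu(\Phi(i))\qquad(i\in S_t\setminus W_t).
\end{equation}

Now apply this to $\bmu$ and take expectations. The function $i\mapsto\E\psi^+_{\bnu}(i)$ is invariant under $\Gamma+\Z M\alpha$. By Lemma \ref{lem:order}, $\psi(\bnu)$ is thus the average of its means over the two finite sets $(S_0\setminus W_0)/\Gamma$ and $(S_1\setminus W_1)/\Gamma$. The map $\Phi$ sends these sets bijectively onto $(S_0\setminus W_0)/\Gamma$ and $(S_0\setminus W_1)/\Gamma$. Each of the latter comes from $M$ consecutive level sets of $\ell$, and $\ell$ maps onto $\Z$, so each is in natural bijection with $\Z^d/M\Z^d$. By \eqref{eq:sitewise}, and by Lemma \ref{lem:order} for $<_+$ and for $<_-$, both means are at least $\psi(\bmu)$. This proves (3).
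\end{proof}

We now reflect in all the folds of Lemma \ref{lem:folds}, keeping the notation of \eqref{eq:parameters}.

\begin{corollary}\label{cor:iterate}
Let $\bmu$ be a $1$-periodic random measure and let $M:=2^K(2R+1)$. There is an $M$-periodic random measure $\bnu$, which is a function of $\bmu$, such that $\psi(\bnu)\geq\psi(\bmu)$ and, for all $z\in X$,
$$\bnu([z]_A)=\bmu([z]_A),\qquad\bnu([z\circ g]_{B_R})\geq\bmu([z]_A)^{2^K}.$$
\end{corollary}

\begin{proof}
Let $M_t:=2^{K-t}(2R+1)$ and $\bmu_K:=\bmu$. For $t=K,\ldots,1$ let $\bmu_{t-1}:=(\bmu_t)^{f_t}$, using slabs of width $M_t$. By Proposition \ref{prop:reflect}(3) and induction, $\bmu_t$ is $M_t$-periodic and $\psi(\bmu_t)\geq\psi(\bmu)$. By Lemma \ref{lem:folds}, the slab $S_0$ used at step $t$ contains $A$ and $\Lambda_t$. So the marginal on $A$ never changes. Further, with $z^K:=z$ and $z^{t-1}:=z^t\circ f_t$,
$$\bmu_{t-1}([z^{t-1}]_{\Lambda_{t-1}})\geq\bmu_t([z^t]_{\Lambda_t})^2 .$$
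Since $\Lambda_K=A$, $\Lambda_0=B_R$ and $z^0=z\circ g$ on $B_R$, we can take $\bnu:=\bmu_0$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

All three theorems come from the following estimate.

\begin{prop}\label{prop:key}
There is $C=C(d,\HH,J)$ with the following property. Let $n\geq1$, $a\in\LL_{B_n}(X)$ and $0<\delta\leq e^{-Cn^d}$. Then every $1$-periodic random measure $\bmu$ satisfies
$$\Prob\Big(\bmu(\Ph(a))\geq\tfrac12\ \text{ and }\ \bmu([a])\leq\delta\Big)\leq\frac{P-\psi(\bmu)}{\delta}.$$
\end{prop}

\begin{proof}
Put $N:=2dn+r$. Let $K$ and $R$ be as in \eqref{eq:parameters}, let $\kappa$ be as in \eqref{eq:kappa}, and let $M$ and $\bnu$ be as in Corollary \ref{cor:iterate}. Set
$$\delta_0:=\frac\kappa2\,\big(2r^{|A|}\big)^{-2^K}.$$
Here $K$ depends only on $d$, the numbers $R$ and $M$ are at most $N$ times a constant depending on $d$, and $|A|\leq(N+1)^d$. So for some $C_d$ depending only on $d$,
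$$\log\frac{2M^d}{\delta_0}\leq C_d\,(1+\|J\|+\log r)\,(n+r)^d .$$
Choose $C$ so that the right side is at most $Cn^d$ for all $n\geq1$. Then $\delta\leq\delta_0/(2M^d)$.

Let $q:=((2d-1)n,(2d-3)n,\ldots,3n,n)$. Then $q+B_n\subset A$. Choose $y\in X$ which shows $a$ at $q$. As $\sigma^q\bmu$ and $\bmu$ have the same law, the probability to be bounded is that of the event
$$\mathcal E:=\Big\{\bmu(\{x: x_0\text{ is in phase with }y_0\})\geq\tfrac12\ \text{ and }\ \bmu(\{x: x\text{ shows $a$ at }q\})\leq\delta\Big\}.$$

Suppose that $\mathcal E$ occurs. Then $\bmu([y]_A)\leq\delta$. Since $0\in A$ and there are at most $r^{|A|}$ patterns on $A$, there is $z\in X$ with $z_0$ in phase with $y_0$ and $\bmu([z]_A)\geq1/(2r^{|A|})$. Let $w$ be given by Lemma \ref{lem:fill} for $y$ and $z$. The restrictions of $z\circ g$ and $w$ to $B_R$ are exchangeable, and $w=y$ on $A\subset B_N$. By Corollary \ref{cor:iterate},
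$$\bnu([z\circ g]_{B_R})\geq\big(2r^{|A|}\big)^{-2^K},\qquad\bnu([w]_{B_R})\leq\bnu([y]_A)=\bmu([y]_A)\leq\delta .$$
Thus $I(\bnu)\geq\delta_0-\delta\geq M^d\delta$ on $\mathcal E$. Lemma \ref{lem:exchange} now gives
\[M^d\delta\,\Prob(\mathcal E)\leq\E I(\bnu)\leq M^d(P-\psi(\bnu))\leq M^d(P-\psi(\bmu)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Apply Proposition \ref{prop:key} to the constant random measure $\mu$, with $\delta=e^{-Cn^d}$. We know that $\mu(\Ph(a))\geq1/2$. If $\mu([a])\leq\delta$, then the event in the proposition has probability $1$, so $P-\psi(\mu)\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
We may assume that $X_a\neq\emptyset$. Let $\mu$ be a measure of maximal entropy for $X_a$. Then $\mu([a])=0$, and Theorem \ref{thm:support} with $J=0$ gives
\[\htop(X)-\htop(X_a)=P-\psi(\mu)\geq e^{-Cn^d}.\qedhere\]
\end{proof}

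\begin{proof}[Proof of Theorem \ref{thm:patch}]
We condition $\mu$ on a sparse grid. Let $u$ be uniform in $(\Z/L\Z)^d$, let $x$ be an independent sample from $\mu$, and put
$$G_u:=\{i\in\Z^d: i_k\equiv u_k\bmod L\text{ for some }k\}.$$
Let $\bmu$ be the conditional distribution of $\mu$ given the restriction to $G_u$, evaluated at $x$. The pair $(\sigma^jx,u-j)$ has the same law as $(x,u)$, and it produces the measure $\sigma^j\bmu$. So $\bmu$ is $1$-periodic.

We claim that
\begin{equation}\label{eq:grid}
\psi(\bmu)\geq\psi(\mu)-\frac dL\log r .
\end{equation}
The average of $\bmu$ is $\mu$, so the energy terms agree. Also $\E H_{\bmu}(x|_\Lambda)$ is the average over $u$ of $H_\mu(x|_\Lambda\mid x|_{G_u})$. Fix $G=G_u$, a cube $\Lambda$ whose side is divisible by $L$, and $p\in\N$. Tile a large cube $\Lambda'$ by translates of $\Lambda$ by vectors of $L\Z^d$. These translations preserve $G$ and $\mu$, so
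$$H_\mu(x|_{\Lambda'})\leq|G\cap(\Lambda'+B_p)|\log r+\frac{|\Lambda'|}{|\Lambda|}\,H_\mu\big(x|_\Lambda\ \big|\ x|_{G\cap(\Lambda+B_p)}\big).$$
The density of $G$ is at most $d/L$. Divide by $|\Lambda'|$, let $\Lambda'$ grow, and then let $p\to\infty$. We get $|\Lambda|^{-1}H_\mu(x|_\Lambda\mid x|_G)\geq h_\mu-\frac dL\log r$, which proves \eqref{eq:grid}.

Let $D$ be the set whose measure is to be bounded. The grid meets $B_n$ with probability at most $d(2n+1)/L$. Suppose that it does not, and that $x\in D$. The connected component $Q$ of $\Z^d\setminus G_u$ which contains $B_n$ is contained in $B_L$. Almost surely, $\bmu$ is carried by the configurations $x'$ which agree with $x$ on $G_u$. All of these lie in $\Ph(a)$. None lies in $[a]$, since otherwise the configuration equal to $x'$ on $Q$ and to $x$ elsewhere would patch $a$ into $x$ within $B_L$. So $\bmu(\Ph(a))=1$ and $\bmu([a])=0$. By Proposition \ref{prop:key} and \eqref{eq:grid},
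$$\mu(D)\leq\frac{d(2n+1)}L+e^{Cn^d}\Big(P-\psi(\mu)+\frac dL\log r\Big).$$
Enlarging $C$ gives the stated bound. For an equilibrium state the bound tends to $0$ as $L\to\infty$. There are countably many patterns $a$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Some vertex $v$ has two distinct neighbours $u$ and $u'$. Let $\mathcal F$ be the set of patterns on $B_n$ with $v$ at the odd sites, $u$ at the origin, and $u$ or $u'$ at each of the other even sites. Then $\mathcal F\subset\LL_{B_n}(X)$ and $|\mathcal F|\geq2^{(|B_n|-3)/2}$. Call $a\in\mathcal F$ \emph{good} if for every $t\in B_n\setminus\{0\}$ there is a non-zero $i\in B_n\cap(B_n+t)$ with $a_i\neq a_{i-t}$.

Choose $a\in\mathcal F$ uniformly and fix $t$. The set $B_n\cap(B_n+t)$ contains at least $((n+1)^d-3)/2$ non-zero even sites. Reveal $a$ in order of increasing inner product with $t$. At each of these sites $i$, the value $a_{i-t}$ is already known, so $a_i=a_{i-t}$ has conditional probability at most $1/2$. Hence $a$ fails to be good with probability at most $|B_n|\,2^{-((n+1)^d-3)/2}$, which is below $1/2$ for large $n$. So some good $a$ has $\varepsilon:=\mu([a])\leq2/|\mathcal F|$.

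Let $a'$ be $a$ with the value at the origin changed to $u'$. Since $a$ is good, a configuration cannot show $a$ at two distinct sites whose difference is in $B_n$. Nor can it show $a'$ and $a$ at two sites, distinct or not, whose difference is in $B_n$. Define $\phi(x)$ by changing $u$ to $u'$ at every site where $x$ shows $a$. Then $\phi(x)\in X$, and $\phi(x)$ shows $a'$ at every changed site.

Suppose that $\phi(x)$ shows $a$ at $t$. Then no site of $t+B_n$ was changed. So $x$ shows $a$ at $t$, and $t$ was changed after all, which is absurd. Thus $\phi$ is a sliding block code from $X$ to $X_a$. The configuration $x$ is determined by $\phi(x)$ and the set of changed sites, and a given site is changed with probability $\varepsilon$. Therefore
$$\htop(X)=h_\mu\leq\htop(X_a)-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon).$$
Both claims follow from $\varepsilon\leq2/|\mathcal F|$.
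\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:goe}]
The deduction from entropy minimality is a known argument (compare \cite{MS,QT}), which we recall. Choose $p\geq1$ such that $\phi(x)_i$ depends only on $x|_{i+B_p}$.

Let $\phi$ be pre-injective. Suppose that $x,y\in X$ agree on $B_{n+2p}\setminus B_n$ and that their images agree on $B_{n+p}$. The configuration equal to $y$ on $B_n$ and to $x$ elsewhere lies in $X$ and has the same image as $x$. Hence $x=y$ on $B_n$. It follows that
$$|\LL_{B_n}(X)|\leq r^{|B_{n+2p}\setminus B_n|}\,|\LL_{B_{n+p}}(\phi(X))|.$$
So $\phi(X)$ has full entropy, and $\phi(X)=X$ by Theorem \ref{thm:minimal}.

Conversely, suppose that $x\neq y$ agree outside $B_n$ and have the same image. Let $a$ and $a'$ be their restrictions to $B_{n+2p}$. Replacing an occurrence of $a$ by $a'$ keeps a configuration in $X$ and does not change its image. Order $\HH$ arbitrarily and $\Z^d$ lexicographically, and compare patterns at the first site where they differ. We may assume that $a'$ is smaller than $a$. A replacement inside $B_L$ then makes the pattern on $B_L$ smaller, so finitely many replacements remove all occurrences of $a$ inside $B_L$. By compactness $\phi(X)=\phi(X_a)$. Thus $\htop(\phi(X))\leq\htop(X_a)<\htop(X)$, and $\phi$ is not surjective.
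\end{proof}

\section{Further Directions}

\subsection{Fewer Symmetries}

The proof uses that the constraint is symmetric and that it is the same in all directions. Neither assumption can simply be dropped. The shift $\{x\in\{0,1\}^{\Z^d}:x_{i+e_1}=x_i\text{ for all }i\}$ has symmetric constraints and is transitive, but it has zero entropy and is not entropy minimal.

For the other assumption, take the strongly connected directed graph with all four arcs on $\{0,1\}$, together with the arcs $0\to2\to3\to0$. Require an arc from $x_i$ to $x_{i+e_k}$ for all $i$ and $k$. If $x_i=2$, then $x_{i+e_k}=3$ and $x_{i+e_k-e_l}=2$ for all $k$ and $l$. So the symbols $2$ and $3$ fill whole hyperplanes and contribute no entropy. The proper subshift $\{0,1\}^{\Z^d}$ therefore has full entropy.

\medskip
\noindent\textbf{Question 1:} Which finite directed graphs give entropy minimal shifts?

\subsection{Symmetry of Equilibrium States}

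By Proposition \ref{prop:reflect}, an equilibrium state can be glued to its mirror image along a family of walls without loss of free energy. Our arguments do not show that the two measures coincide.

\medskip
\noindent\textbf{Question 2:} Is every equilibrium state on $X_\HH$ invariant under all the reflections $\theta_{\ell,c}$?

\subsection{Sharper Estimates}

We have made no attempt to optimise the constant in Theorem \ref{thm:minimal}. The rate $1/L$ in Theorem \ref{thm:patch} is the density of the grid used in the proof, and we do not know the true rate.

\medskip
\noindent\textbf{Question 3:} For a measure of maximal entropy and a fixed pattern $a$, does the probability in Theorem \ref{thm:patch} decay faster than every power of $L$?

\end{document}
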